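\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\un}{R_{\mathrm{u}}}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\CLAP}{CLAP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\PCSP}{PCSP}
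\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{CLAP: A Short Proof of the Minion Characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciardo and \v{Z}ivn\'y proved that their algorithm $\CLAP$ solves a Promise
Constraint Satisfaction Problem exactly when a certain minion of skeletal
matrices maps homomorphically to the polymorphisms of the template. We give a
short, self-contained proof. It rests on one lemma, which reads a single table
of numbers in two ways.

The same lemma gives a short proof of their second main theorem, on
$H$-symmetric polymorphisms, including its block-symmetric strengthening. Here
we replace the construction of a minion homomorphism by a direct rounding
argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Promise Constraint Satisfaction}
A Constraint Satisfaction Problem (CSP) asks whether an input structure has a
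homomorphism to a fixed finite structure $\A$. Each such problem is in P or is
NP-complete~\cite{Bulatov17,Zhuk20}. In a Promise CSP
(PCSP)~\cite{AGH17,BG21}, two structures $\A\to\B$ are fixed, and the inputs
that map to $\A$ must be told apart from those that do not even map to $\B$. A
basic question about any algorithm in this area is which pairs $(\A,\B)$ it can
handle.

\paragraph{Relaxations}
For the basic linear programming relaxation ($\BLP$), the affine integer
programming relaxation ($\AIP$), and their combination $\BLP+\AIP$, the answer
is given by a minion: the algorithm works if and only if this minion has a
homomorphism to the polymorphism minion $\Pol(\A,\B)$~\cite{BBKO21,BGWZ20}.
Ciardo and \v{Z}ivn\'y~\cite{CZ23} introduced the strictly stronger algorithm
$\CLAP$ and proved two main theorems about it. The first identifies its minion
$\CC$. The second says that $H$-symmetric polymorphisms of unbounded arity yield
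a homomorphism from $\CC$.

Zhuk~\cite{Zhuk25} later described other singleton algorithms by similar
minions, and used the Hales--Jewett theorem to turn these descriptions, and that
of $\CLAP$, into conditions on polymorphisms; see
also~\cite[Appendix~C.3]{NVZ26}. Lichter and Pago~\cite{LP24} found a tractable
CSP on which $\CLAP$ fails.

\paragraph{Contributions}
We reprove both theorems of~\cite{CZ23} at full strength, without using any of
the lemmas of that paper.

\smallskip\noindent\textbf{(1) Characterisation}\quad
The original proof projects each LP solution to its marginals on the variables.
The distributions on the constraints then have to be restored through an
intermediate ``$\CLAP$ condition'', and membership in $\CC$ has to be verified
separately for variables and for constraints. The converse direction builds
homomorphisms on a family of locally finite subminions and glues them by
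K\H{o}nig's lemma.

We keep the LP solutions whole and write them side by side in one table. The
columns of the table certify that $\CLAP$ accepts, and its horizontal blocks,
one per constraint, are objects of $\CC$ (Lemma~\ref{lem:table}). The
characterisation (Theorem~\ref{thm:main}) follows from this and one application
of compactness. The $\CLAP$ condition and the subminions are not needed.

\smallskip\noindent\textbf{(2) $H$-symmetric polymorphisms}\quad
The original proof defines a map on each subminion and shows that it preserves
minors, using an extremal tie-breaking argument and singular-value estimates.
The argument is then repeated for block-symmetric operations. We go in the
opposite direction: we round the output of $\CLAP$ directly, and obtain the
minion homomorphism from Theorem~\ref{thm:main}. Ties are avoided by choosing an
integer that is not a root of any of finitely many polynomials. No explicit
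estimates are required, and blocks cost nothing extra
(Theorem~\ref{thm:Hsym}).

\medskip
Several ingredients come from earlier work. Storing LP solutions as columns, and
using unit columns to break ties, are ideas of~\cite{CZ23}.
Section~\ref{sec:proof} is a direct form of the free-structure and compactness
arguments of Barto, Bul\'in, Krokhin, and
Opr\v{s}al~\cite[Lemma~4.4 and Remark~7.13]{BBKO21}. General versions of these
arguments appear in~\cite{CZ23tests,BHZ26}, although they do not apply verbatim
to $\CLAP$ (Remark~\ref{rem:anchor}). Our consistent families are solutions of
relaxed Label Cover instances in the sense of~\cite{BHZ26}. Correcting a
multiple of an LP solution by a multiple of an affine solution is the rounding
method of Brakensiek, Guruswami, Wrochna, and \v{Z}ivn\'y~\cite{BGWZ20}.

Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:clap} states the
two theorems, which are proved in Sections~\ref{sec:power} and~\ref{sec:Hsym}.

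\section{Preliminaries}\label{sec:prelims}

We write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. The letters $D,D'$ denote
nonempty finite sets, and a tuple $\ba\in A^D$ is viewed as a map $D\to A$. The
unit vector at $d\in D$ is $\be_d$, and $\supp(\bv)$ is the set of coordinates
where $\bv$ is nonzero. A vector with entry sum $1$ is \emph{stochastic} if its
entries are nonnegative rationals, and \emph{affine} if they are integers. For
$\pi:D\to D'$ and $\bv\in\R^D$, define $\bv_{/\pi}\in\R^{D'}$ by
\[
\bv_{/\pi}(d')=\sum_{d\in\pi^{-1}(d')}\bv(d).
\]
This linear map preserves entry sums and sends $\be_d$ to $\be_{\pi(d)}$.

\paragraph{Promise CSPs}
All structures are finite, nonempty, and over a finite relational signature
$\sigma$. We write $\X\to\A$ if there is a homomorphism from $\X$ to $\A$. A
\emph{template} is a pair $(\A,\B)$ with $\A\to\B$. An algorithm \emph{solves}
$\PCSP(\A,\B)$ if it accepts every instance $\X$ with $\X\to\A$, and every
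instance that it accepts satisfies $\X\to\B$.

For $R\in\sigma$ of arity $k$, let $\pi_1,\dots,\pi_k:R^\A\to A$ be the
coordinate projections. A map $f:A^D\to B$ is a \emph{polymorphism} of arity $D$
if
\begin{equation}\label{eq:pol}
\bigl(f(\pi_1\circ\br),\dots,f(\pi_k\circ\br)\bigr)\in R^\B
\qquad\text{for all $R\in\sigma$ and $\br:D\to R^\A$.}
\end{equation}

\paragraph{Minions}
A \emph{minion} $\mathscr{M}$ has a set $\mathscr{M}^{(D)}$ of objects of each
arity $D$, and a \emph{minor} map $o\mapsto o_{/\pi}$ from $\mathscr{M}^{(D)}$
to $\mathscr{M}^{(D')}$ for each $\pi:D\to D'$, such that $o_{/\id}=o$ and
$(o_{/\pi})_{/\rho}=o_{/\rho\circ\pi}$. There are no objects of empty arity.
Identifying $D$ with $[|D|]$ gives the usual definition, with numbers as
arities. A \emph{minion homomorphism} is a map that preserves arities and
commutes with minors. The polymorphisms form a minion $\Pol(\A,\B)$, with
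$f_{/\pi}(\ba)=f(\ba\circ\pi)$.

\paragraph{Existing algorithms}
A \emph{constraint} of $\X$ is a pair $c=(R,\bx)$ with $R\in\sigma$ and
$\bx\in R^\X$; we put $A_c=R^\A$. As in~\cite{CZ23}, the signature is taken to
include a unary symbol $\un$ that holds of every element of every structure,
which affects neither homomorphisms nor polymorphisms. We identify a variable
$x\in X$ with the constraint $(\un,x)$, so that $A_x=A$.

Consider a family $(o_c)$ indexed by the constraints of $\X$, where $o_c$ is
either a vector indexed by $A_c$ or an object of arity $A_c$ in some minion. The
family is \emph{consistent} if
\begin{equation}\label{eq:cons}
(o_c)_{/\pi_i}=o_{x_i}
\qquad\text{for all $c=(R,(x_1,\dots,x_k))$ and $i\in[k]$.}
\end{equation}
A \emph{$\BLP$ solution} is a consistent family of stochastic vectors, and an
\emph{$\AIP$ solution} is a consistent family of affine vectors. We also regard
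a family of vectors $\lambda=(\lambda_c)$ as one long vector, indexed by the
\emph{pairs} $(c,a)$ with $a\in A_c$.

\section{The CLAP algorithm}\label{sec:clap}

For a set $S$ of pairs and $p\in S$, let $P(S,p)$ be the set of $\BLP$ solutions
$\lambda$ with $\supp(\lambda)\subseteq S$ and $\lambda(p)=1$. On input $\X$,
the algorithm $\CLAP$ starts with the set $S$ of all pairs and runs two stages.
\begin{enumerate}
\item While some $p\in S$ has $P(S,p)=\emptyset$, delete $p$ from $S$.
\item Accept if and only if there are $p\in S$, $\lambda\in P(S,p)$, and an
$\AIP$ solution $\tau$ with $\supp(\tau)\subseteq\supp(\lambda)$.
\end{enumerate}
The presentation in~\cite{CZ23} differs in two immaterial ways. First, it
rejects explicitly if some constraint loses all its pairs; in that case no
$\BLP$ solution is supported in $S$, so stage~2 rejects too. Second, it takes
$\lambda$ in the relative interior of the rational polytope $P(S,p)$. Such a
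point has the largest possible support, since for any $\lambda'$ in the polytope
the vector $\lambda+\varepsilon(\lambda-\lambda')$ is nonnegative for small
$\varepsilon>0$. Hence this choice does not change the outcome.

\paragraph{Characterisation}
The minion of Ciardo and \v{Z}ivn\'y is the following.

\begin{defn}\label{def:C}
An object of $\CC^{(D)}$ is a pair $(M,\mu)$, with $M\in\Q^{D\times\N}$ and
$\mu\in\Z^D$, such that
\begin{enumerate}
\item[(a)] the columns $M^1,M^2,\dots$ of $M$ are stochastic and, from some
point on, all equal;
\item[(b)] $\mu$ is affine and $\supp(\mu)\subseteq\supp(M^1)$;
\item[(c)] $M$ is \emph{skeletal}: whenever row $d$ is nonzero, some column
equals $\be_d$.
\end{enumerate}
The minor $(M,\mu)_{/\pi}$ is obtained by applying $\bv\mapsto\bv_{/\pi}$ to
$\mu$ and to each column of $M$.
\end{defn}

\begin{thm}[\cite{CZ23}]\label{thm:main}
For every template $(\A,\B)$, the algorithm $\CLAP$ solves $\PCSP(\A,\B)$ if and
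only if $\CC$ has a minion homomorphism to $\Pol(\A,\B)$.
\end{thm}

\paragraph{H-symmetry}
A vector is \emph{tieless} if its nonzero entries are pairwise distinct. A
\emph{tie matrix} is a nonnegative integer matrix $H$ with columns indexed by
$A$, all of them tieless. The \emph{multiplicity vector} of a tuple records how
often each value occurs in it.

\begin{defn}\label{def:Hsym}
Let $[L]$ be partitioned into blocks. A map $f:A^L\to B$ is
\emph{$H$-block-symmetric} for this partition if $f(\ba)=f(\bb)$ whenever, on
each block, $\ba$ and $\bb$ have the same multiplicity vector $\bv$ and $H\bv$
is tieless. It has \emph{width} at least $W$ if this holds for a partition whose
blocks all have size at least $W$. It is \emph{$H$-symmetric} if this holds for
the partition with one block.
\end{defn}

\begin{thm}[\cite{CZ23}]\label{thm:Hsym}
Let $(\A,\B)$ be a template and $H$ a tie matrix. Assume that $(\A,\B)$ has
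$H$-symmetric polymorphisms of unbounded arity or, more generally,
$H$-block-symmetric polymorphisms of unbounded width. Then $\CLAP$ solves
$\PCSP(\A,\B)$, and $\CC$ has a minion homomorphism to $\Pol(\A,\B)$.
\end{thm}

\section{The power of the CLAP algorithm}\label{sec:power}

\subsection{$\CC$ is a minion}

The minion identities hold for vectors, so we only check closure under minors.
Condition (a) is clearly preserved. So is (b), because
$\supp(\bv_{/\pi})\subseteq\pi(\supp(\bv))$, with equality for nonnegative
$\bv$. If row $d'$ of the minor of $M$ is nonzero, then so is some row
$d\in\pi^{-1}(d')$ of $M$, and the column $\be_d$ of $M$ becomes $\be_{d'}$.
This gives (c).

\subsection{Accepted instances}

Take a table whose rows are indexed by the pairs and whose columns are
$\lambda^1,\lambda^2,\dots$ and $\tau$. Cutting it into one horizontal block per
constraint gives the family
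\begin{equation}\label{eq:table}
o_c=\bigl((\lambda^1_c,\lambda^2_c,\dots),\,\tau_c\bigr).
\end{equation}
Since minors act on each column separately, $(o_c)$ is consistent if and only if
$\tau$ and all the $\lambda^j$ are. Call a family in $\CC$ \emph{anchored} if
the first column of at least one of its matrices is a unit vector.

\begin{lem}\label{lem:table}
$\CLAP$ accepts $\X$ if and only if $\X$ has an anchored consistent family in
$\CC$.
\end{lem}

\begin{proof}
Suppose that $\CLAP$ accepts. Let $S$ be the set left by stage~1, and let
$\lambda^1,\tau$ be the solutions found in stage~2. Choose a member of $P(S,p)$
for each $p\in S$, list these as $\lambda^2,\dots,\lambda^t$, and put
$\lambda^j=\lambda^t$ for $j>t$. The family~\eqref{eq:table} is consistent,
anchored, and satisfies (a) and (b). If row $a$ of the matrix of $o_c$ is
nonzero, then $(c,a)\in S$, and the solution chosen for $(c,a)$ provides the
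column $\be_a$. So (c) holds as well.

Conversely, write an anchored consistent family in the form~\eqref{eq:table}.
Then the $\lambda^j$ are $\BLP$ solutions and $\tau$ is an $\AIP$ solution. Let
$T=\bigcup_j\supp(\lambda^j)$. By (c), each $p\in T$ has $\lambda^j(p)=1$ for
some $j$. As long as $T\subseteq S$, this $\lambda^j$ lies in $P(S,p)$, so $p$
cannot be deleted. Hence $T\subseteq S$ throughout stage~1. Now $\lambda^1$ and
$\tau$ pass stage~2, by (b) and because the family is anchored.
\end{proof}

For $d\in D$, let $\langle d\rangle=((\be_d,\be_d,\dots),\be_d)\in\CC^{(D)}$. If
$g:\X\to\A$ is a homomorphism, then $o_{(R,\bx)}=\langle g(\bx)\rangle$ is an
anchored consistent family, so $\CLAP$ accepts $\X$. Therefore $\CLAP$ solves
$\PCSP(\A,\B)$ if and only if every accepted instance maps to $\B$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of the ``if'' direction]
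Let $\xi:\CC\to\Pol(\A,\B)$ be a minion homomorphism, and let $\X$ be accepted.
Applying $\xi$ to the family from Lemma~\ref{lem:table} gives a consistent
family of polymorphisms $(f_c)$. Put $h(x)=f_x(\id_A)$. For a constraint
$c=(R,\bx)$, we have $h(x_i)=(f_c)_{/\pi_i}(\id_A)=f_c(\pi_i)$. So
$h(\bx)\in R^\B$ by~\eqref{eq:pol} with $\br=\id$, and $h$ is a homomorphism
from $\X$ to $\B$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction]
Assume that $\CLAP$ solves $\PCSP(\A,\B)$. We first find a map
$h:\CC^{(A)}\to B$ such that
\begin{equation}\label{eq:h}
\bigl(h(o_{/\pi_1}),\dots,h(o_{/\pi_k})\bigr)\in R^\B
\qquad\text{for all $R\in\sigma$ and $o\in\CC^{(R^\A)}$.}
\end{equation}
Each of these requirements involves finitely many values of $h$, and $B$ is
finite. By Tychonoff's theorem, it suffices to meet any finite set of them.

Given such a set, let $\X$ be the instance with the corresponding constraints
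$(R,(o_{/\pi_1},\dots,o_{/\pi_k}))$. Its variables are the objects occurring in
these constraints, together with $\langle a\rangle$ for some $a\in A$. Assign to
each variable the object that it is, and to each other constraint an object $o$
that gave rise to it. This family is consistent by construction, and it is
anchored thanks to $\langle a\rangle$. By Lemma~\ref{lem:table}, $\CLAP$ accepts
$\X$. So there is a homomorphism from $\X$ to $\B$, and any extension of it to
$\CC^{(A)}$ meets the given requirements.

Now put $\xi(o)(\ba)=h(o_{/\ba})$ for $o\in\CC^{(D)}$ and $\ba:D\to A$. For
$\br:D\to R^\A$, we have $\xi(o)(\pi_i\circ\br)=h((o_{/\br})_{/\pi_i})$,
so~\eqref{eq:h} for $o_{/\br}$ shows that $\xi(o)$ is a polymorphism. Finally,
$\xi$ commutes with minors:
\[
\xi(o_{/\pi})(\ba)=h(o_{/\ba\circ\pi})=\xi(o)(\ba\circ\pi)=\xi(o)_{/\pi}(\ba).
\qedhere
\]
\end{proof}

The next remark is not used in any proof.

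\begin{rem}\label{rem:anchor}
Lichter and Pago~\cite{LP24} showed that the requirement $\lambda(p)=1$ in
stage~2 has no effect on which CSPs are solved. It does affect which instances
are accepted, so the word ``anchored'' cannot be dropped from
Lemma~\ref{lem:table}. The following example uses their device of combining
equations modulo $2$ and $3$.

Let $A=\Z_2\sqcup\Z_3$ and, for $b\in\{0,1\}$, let $R_b^\A$ consist of the
triples that lie in one of the two groups and sum to $b$. Let $\X$ be a
$3\times3$ grid of variables, with the first row in $R_1^\X$ and the other five
rows and columns in $R_0^\X$. For $n\in\{2,3\}$, the uniform distributions on
the tuples from $\Z_n$ form a $\BLP$ solution $\lambda^{(n)}$, and
$\tau=9\lambda^{(3)}-8\lambda^{(2)}$ is an $\AIP$ solution. Any pair can be
given weight $1$ by fixing its cells and keeping the others uniform in the same
group, because two lines of the grid share at most one cell. Taking
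$\frac12(\lambda^{(2)}+\lambda^{(3)})$ as the first column, we thus get a
consistent family in $\CC$.

Yet $\CLAP$ rejects $\X$. The grid is connected, so $\lambda(p)=1$ confines both
solutions in stage~2 to a single $\Z_n$. Then $x\mapsto\sum_a\tau_x(a)\,a$ would
solve the six equations in $\Z_n$, although the rows add up to $1$ and the
columns to $0$. Adding an isolated variable gives a homomorphically equivalent
instance that is anchored, and hence accepted. So the identification of $\CLAP$
with a minion test, remarked on at the end of Section~4 of the arXiv version
of~\cite{CZ23}, holds only after such a variable is added.
\end{rem}

\section{H-symmetric polymorphisms}\label{sec:Hsym}

We first turn the table~\eqref{eq:table} into multiplicity vectors without ties.

\begin{lem}\label{lem:ties}
Let $H$ be a tie matrix, and suppose that $\CLAP$ accepts $\X$. For every
sufficiently large $\ell\in\N$, there is a consistent family $\nu^\ell$ of
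nonnegative integer vectors, each with entry sum $\ell$, such that
$H\nu^\ell_x$ is tieless for all $x\in X$.
\end{lem}

\begin{proof}
Write the family from Lemma~\ref{lem:table} in the form~\eqref{eq:table}, and
choose $t$ with $\lambda^j=\lambda^t$ for all $j\geq t$. Consider the finitely
many linear forms
\[
\nu\mapsto\nu_c(a)\quad\text{(\emph{coordinates})}
\qquad\text{and}\qquad
\nu\mapsto(H\nu_x)_i-(H\nu_x)_{i'}\quad\text{(\emph{differences})}.
\]
Call such a form $\varphi$ \emph{active} if $\varphi(\lambda^j)\neq0$ for some
$j\in[t]$. In that case $\sum_{j\in[t]}K^j\varphi(\lambda^j)$ is a nonzero
polynomial in $K$. Choose $K\in\N$ that is a root of none of these polynomials,
and let $\lambda$ be a positive multiple of $\sum_{j\in[t]}K^j\lambda^j$ with
integer entries. No active form vanishes at $\lambda$, and all the vectors
$\lambda_c$ have the same entry sum $N\in\N$.

Write $\ell=qN+r$ with $0\leq r<N$, and put
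\[
\nu=\nu^\ell=q\lambda+r\tau.
\]
This is a consistent family of integer vectors with entry sum $\ell$. As $\ell$
grows, $q$ tends to infinity while $r$ stays bounded. So, for large $\ell$,
every active form has the same nonzero sign at $\nu$ as at $\lambda$. In
particular, the active coordinates of $\nu$ are positive. The other coordinates
vanish at $\lambda$ and, by (b), at $\tau$. Hence $\nu$ is nonnegative.

Finally, let $(H\nu_x)_i\neq0$ and $i'\neq i$. Pick $a\in A$ with
$H_{ia}\neq0$ and $\nu_x(a)\neq0$. The coordinate $(x,a)$ is active, so (c)
gives $j\in[t]$ with $\lambda^j_x=\be_a$. At $\lambda^j$, the difference indexed
by $x,i,i'$ equals $H_{ia}-H_{i'a}$, which is nonzero because column $a$ of $H$
is tieless. This difference is therefore active, and
$(H\nu_x)_i\neq(H\nu_x)_{i'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hsym}]
Let $\X$ be accepted. Take an $H$-block-symmetric polymorphism $f:A^L\to B$ all
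of whose block sizes are large enough for Lemma~\ref{lem:ties}. For each
constraint $c$, choose a tuple $\br_c:[L]\to A_c$ that has multiplicity vector
$\nu^\ell_c$ on each block, where $\ell$ is the size of that block. Put
$h(x)=f(\br_x)$.

Let $c=(R,\bx)$ be a constraint. On a block of size $\ell$, the tuple
$\pi_i\circ\br_c$ has multiplicity vector
$(\nu^\ell_c)_{/\pi_i}=\nu^\ell_{x_i}$, and so does $\br_{x_i}$. Since
$H\nu^\ell_{x_i}$ is tieless, $h(x_i)=f(\pi_i\circ\br_c)$. Thus
$h(\bx)\in R^\B$ by~\eqref{eq:pol}, and $\X\to\B$. Hence $\CLAP$ solves
$\PCSP(\A,\B)$, and Theorem~\ref{thm:main} provides the minion homomorphism.
\end{proof}

\begin{rem}
The proof never uses that the entries of $H$ are nonnegative integers.
Theorem~\ref{thm:Hsym} therefore holds for every real matrix $H$ with tieless
columns.
\end{rem}

\end{document}
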